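\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:counter}}
\newtheorem*{corC}{Corollary \ref{cor:iff}}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\ka{\kappa}
\def\w{\mathbf{w}}

\begin{document}

\title{The Critical Loss of Derivatives for Surjectivity\\ in Fr\'echet Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact loss of derivatives under which a surjectivity theorem of Nash--Moser type holds without second derivatives.

Suppose that the $n$-th norm of a function is controlled by the norm of order $\nu n+d$ of its argument, and that the $n$-th norm of a solution of the linearized equation is controlled by the norms of order $\ka n+d$ of the right-hand side and $\la n+d$ of the base point. All such functions between spaces with smoothing operators are open if and only if
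$$\sqrt{\nu\ka-1}+\sqrt{\la-1}<\sqrt{\nu\ka}.$$

In the setting of \L ojasiewicz and Zehnder, where $\nu=1$ and $\ka=\la$, the critical exponent is thus $4/3$. With a second derivative it is $2$.

Below the critical curve directional derivatives suffice, and the solution is estimated in all norms. On and above the curve the theorem fails for a $C^1$ function whose derivative is everywhere invertible.
\end{abstract}

\section{Introduction}

The Nash--Moser theorem \cite{nash,moser} solves a nonlinear equation $f(x)=y$ in spaces of smooth functions when the linearized equation $f'(x)u=v$ can be solved only with a loss of derivatives. In the standard version \cite{hamilton} this loss is fixed: the $n$-th norm of $u$ is estimated through the norms of order $n+d$ of $v$ and of the base point $x$.

The loss can also be proportional to $n$. This happens already when an even function of $t$ is written as a function of $t^2$, see \cite{whitney}. \L ojasiewicz and Zehnder \cite{LZ} asked how much loss the theorem can stand. They proved that $n+d$ may be replaced by $\la n+d$ if $\la<2$, and showed by an example that this bound cannot be raised. Their theorem was extended to approximate inverses in \cite{gudayol} and to more general spaces in \cite{poppenberg}. It requires a quadratic estimate of the Taylor remainder, and the number $2$ is the order of convergence of Newton's method.

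A different line of work starts with Ekeland \cite{ekeland}, who replaced Newton's method by a variational principle and needed only G\^ateaux differentiability. Ivanov and Zlateva \cite{IZ} obtained a result of this kind with estimates in all seminorms at once. In both papers the bounds for $u$ do not depend on the base point. Ekeland and S\'er\'e \cite{ES,ES2} allowed such dependence, with a fixed loss. So, for a fixed loss the second derivative is superfluous.

Is it superfluous in the whole range of \cite{LZ}? If not, what is the largest loss that one derivative can handle?

Here we answer both questions. We allow three independent factors: $\nu$ for the function, $\ka$ for the right-hand side and $\la$ for the base point. Surjectivity holds precisely when
\begin{equation}\label{eq:crit}
\sqrt{\nu\ka-1}+\sqrt{\la-1}<\sqrt{\nu\ka}.
\end{equation}
In particular, the second derivative can be removed from the theorem of \L ojasiewicz and Zehnder for $\la<4/3$, and it cannot be removed for any $\la\in[4/3,2)$.

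Condition \eqref{eq:crit} also allows $\nu$ and $\ka$ to be arbitrarily large, provided that $\la>1$ is close enough to $1$. This case lies outside \cite{LZ} even for smooth functions.

The method is as follows. The right-hand side is split into dyadic pieces. The piece of frequency $\theta$ is reached by continuation along solutions of the linearized equation, cut off at frequency $\theta^\mu$. A large $\mu$ makes the cut-off error small, while a small $\mu$ keeps the dependence on the base point under control. The two requirements are compatible exactly when \eqref{eq:crit} holds. When they are not, the same inequalities produce a counterexample.

Several ingredients come from earlier work. The way the errors are fed back into the data is that of Nash and H\"ormander \cite{nash,hormander}, in the dyadic form of \cite{BH}. The use of a variational argument at each stage, with a higher cut-off for the unknown than for the data, is due to Ekeland and S\'er\'e \cite{ES}. From \cite{IZ} we take the idea of turning a family of estimates into the unit ball of a Banach space.

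The plan of the paper is the following. Section~\ref{sec:statements} contains the statements. Section~\ref{sec:prelim} collects some tools and the elementary inequalities behind \eqref{eq:crit}. In Section~\ref{sec:step} we construct one step of the iteration. The main results are proved in Section~\ref{sec:proofs}.

\section{Statements of the Main Results}\label{sec:statements}

By a \emph{graded Fr\'echet space} $(X,\|\cdot\|_n)$ we mean a linear space which is complete with respect to a sequence of norms $\|\cdot\|_0\le\|\cdot\|_1\le\dots$. A real index always stands for its integer part, so that $\|\cdot\|_t:=\|\cdot\|_{\lfloor t\rfloor}$ for $t\ge0$.

The space \emph{admits smoothing operators} if there are linear maps $S_\theta:X\to X$, $\theta\ge1$, and constants $1\le c_0\le c_1\le\dots$ such that for all integers $0\le m\le n$
\begin{equation}\label{eq:smooth}
\|S_\theta x\|_n\le c_n\theta^{n-m}\|x\|_m,\qquad
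\|x-S_\theta x\|_m\le c_n\theta^{m-n}\|x\|_n.
\end{equation}
The usual example is $C^\infty$ on a compact manifold. We use the same symbols $S_\theta$ and $c_n$ for all spaces.

The one-sided directional derivative of $f$, when it exists, is
$$f'(x;u):=\lim_{t\downarrow0}\frac{f(x+tu)-f(x)}{t}.$$

\begin{dfn}\label{def:type}
Let $(X,\|\cdot\|_n)$ and $(Y,|\cdot|_n)$ be graded Fr\'echet spaces and let $\nu,\ka,\la\ge1$. Let $U=\{x\in X:\ \|x\|_d<r\}$, where $r>0$ and $d\ge1$ is an integer.

A function $f:U\to Y$ is \emph{of type} $(\nu,\ka,\la)$ if there are constants $1\le C_0\le C_1\le\dots$ with the following two properties.

{\rm(A)} For all $x,x'\in U$ and all integers $n\ge0$,
$$|f(x)-f(x')|_n\le C_n\Big(\|x-x'\|_{\nu n+d}+\big(\|x\|_{\nu n+d}+\|x'\|_{\nu n+d}\big)\|x-x'\|_d\Big).$$

{\rm(B)} For each $x\in U$ and $v\in Y$ there is $u\in X$ such that $f'(x;u)=v$ and, for all integers $n\ge0$,
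$$\|u\|_n\le C_n\big(|v|_{\ka n+d}+\|x\|_{\la n+d}\,|v|_d\big).$$
\end{dfn}

If $f$ is G\^ateaux differentiable, then (A) follows by the mean value inequality from the usual estimate
$$|f'(x)h|_n\le C_n\big(\|h\|_{\nu n+d}+\|x\|_{\nu n+d}\|h\|_d\big).$$
In (B) nothing is assumed about the dependence of $u$ on $x$ or $v$. The estimates of \cite{hamilton,ES} correspond to type $(1,1,1)$, and those of \cite{LZ} to type $(1,\la,\la)$.

Our first result is the surjectivity theorem.

\begin{thm}\label{thm:main}
Let $X$ and $Y$ admit smoothing operators. Let $f:U\to Y$ be of type $(\nu,\ka,\la)$, let $f(0)=0$, and let \eqref{eq:crit} hold.

Then there are $\delta>0$, an integer $s_0$ and constants $\Gamma_s,M_s$, $s\ge s_0$, with the following property. For each $y\in Y$ with $|y|_{s_0}\le\delta$ there is $x\in U$ such that $f(x)=y$ and
\begin{equation}\label{eq:main}
\|x\|_n\le \Gamma_s\,|y|_s\,(1+|y|_s)^{M_s}
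\end{equation}
for all integers $n\ge0$ and $s\ge s_0$ with $s>\ka n+d$.
\end{thm}

Smallness is required in one norm only, and one solution satisfies all the estimates \eqref{eq:main}. Up to an additive constant, the norm of $y$ which controls $\|x\|_n$ is the same as in the linear problem. The factor $(1+|y|_s)^{M_s}$ cannot be dropped in general, see Example~\ref{exa}.

The second result shows that \eqref{eq:crit} cannot be weakened. Recall that $f$ is of class $C^1$ if it is G\^ateaux differentiable and $(x,h)\mapsto f'(x)h$ is continuous.

For $\nu\ge1$ let $\Sigma_\nu$ be the space of rapidly decreasing real sequences $(x_k)_{k\ge1}$, with the norms $\sup_k k^{\nu n}|x_k|$. It admits smoothing operators: $S_\theta$ keeps the coordinates with $k^\nu\le\theta$. It is also compactly graded in the sense of \cite{IZ}.

\begin{thm}\label{thm:counter}
Let $\nu\ge1$, $X=\Sigma_1$ and $Y=\Sigma_\nu$. There is a $C^1$ function $f:X\to Y$ with $f(0)=0$ such that:
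\begin{itemize}
\item[\rm(i)] $|f(x)-f(x')|_n\le(1+2^{\nu n})\|x-x'\|_{\nu n+1}$ for all $x,x'\in X$ and $n\ge0$;
\item[\rm(ii)] each $f'(x)$ has an inverse $L(x)$, the map $(x,v)\mapsto L(x)v$ is continuous, and for all $\ka,\la\ge1$ for which \eqref{eq:crit} fails,
$$\|L(x)v\|_n\le2^{\la n+4}\big(|v|_{\ka n+1}+\|x\|_{\la n+4}\,|v|_0\big),\quad\forall x\in X,\ v\in Y,\ n\ge0;$$
\item[\rm(iii)] $f(X)$ is not a neighbourhood of $0$.
\end{itemize}
\end{thm}

The two theorems together give the characterization.

\begin{cor}\label{cor:iff}
Let $\nu,\ka,\la\ge1$. Every function of type $(\nu,\ka,\la)$ between spaces with smoothing operators is open if and only if \eqref{eq:crit} holds.

In particular, every function of type $(1,\la,\la)$ between such spaces is open if and only if $\la<4/3$.
\end{cor}

Condition \eqref{eq:crit} can also be written as
$$\la<\frac{2}{1+\sqrt{1-1/(\nu\ka)}}.$$
The right-hand side equals $2$ for $\nu\ka=1$, equals $4/3$ for $\nu\ka=4/3$, and behaves like $1+1/(4\nu\ka)$ for large $\nu\ka$.

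\section{Preliminaries}\label{sec:prelim}

We use the following form of a well-known result.

\medskip\noindent
\textbf{Ekeland variational principle} \cite{evp}. Let $(M,\rho)$ be a non-empty complete metric space, let $\varphi:M\to\R$ be continuous and bounded below, and let $\eps>0$. Then there is $\hat z\in M$ such that $\varphi(z)+\eps\rho(z,\hat z)\ge\varphi(\hat z)$ for all $z\in M$.

\medskip
For a sequence $\w=(w_n)_{n\ge0}$ of positive numbers we put, as in \cite{IZ},
$$\|x\|_\w:=\sup_{n\ge0}\frac{\|x\|_n}{w_n},\qquad \Pi_\w:=\{x\in X:\ \|x\|_\w\le1\}.$$

\begin{lem}[\cite{IZ}]\label{lem:pi}
The set $\Pi_\w$ is complete with respect to $\|\cdot\|_\w$, and convergence in $\|\cdot\|_\w$ implies convergence in $X$.
\end{lem}

\begin{proof}
The second claim is clear. A $\|\cdot\|_\w$-Cauchy sequence $(x_k)$ in $\Pi_\w$ is Cauchy in $X$, so it has a limit there. It remains to let $l\to\infty$ in the inequalities $\|x_l\|_n\le w_n$ and $\|x_k-x_l\|_n\le\eps w_n$.
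\end{proof}

Condition \eqref{eq:crit} enters the proofs only through the next lemma. From now on $\sigma:=\nu\ka$.

\begin{lem}\label{lem:equiv}
Condition \eqref{eq:crit} holds if and only if there is $\mu>\sigma$ such that
\begin{equation}\label{eq:mu}
(\la-1)\mu(\mu-1)<\mu-\sigma.
\end{equation}
\end{lem}

\begin{proof}
Put $\omega:=\sqrt\sigma-\sqrt{\sigma-1}$, so that \eqref{eq:crit} reads $\la-1<\omega^2$. It is enough to show that $\omega^2$ is the supremum over $\mu>\sigma$ of
$$\psi(\mu):=\frac{\mu-\sigma}{\mu(\mu-1)}=\frac\sigma\mu-\frac{\sigma-1}{\mu-1}.$$
By the Cauchy--Schwarz inequality,
$$\sigma=\big(\omega+\sqrt{\sigma-1}\big)^2\le\big(1+(\mu-1)\big)\Big(\omega^2+\frac{\sigma-1}{\mu-1}\Big),$$
that is, $\psi(\mu)\le\omega^2$. If $\sigma>1$, equality holds at $\mu=\sigma+\sqrt{\sigma(\sigma-1)}$. If $\sigma=1$, then $\psi(\mu)=1/\mu\to1=\omega^2$ as $\mu\downarrow1$.
\end{proof}

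When \eqref{eq:crit} holds, we get the parameters of the iteration.

\begin{lem}\label{lem:param}
Let \eqref{eq:crit} hold and let $d\ge1$. Then there are $\mu>1$, $q>1$ and an integer $s_0>\ka d+d$ such that for each integer $s\ge s_0$ the number $p=p(s):=\lceil qs\rceil$ satisfies
\begin{align}
\nu s+d&\le p,\label{eq:p1}\\
\mu\big((\la-1)p+d\big)+d&\le s-2,\label{eq:p2}\\
\mu(\nu s+d-p)+\ka p+d-s&\le-1.\label{eq:p3}
\end{align}
\end{lem}

\begin{proof}
Let $\mu_1>\sigma$ satisfy \eqref{eq:mu}. Then there is $q_1$ with
$$q_1>\frac{\mu_1-1}{\mu_1-\sigma}\ge1,\qquad(\la-1)\mu_1q_1<1.$$
Put $\mu:=\mu_1/\nu>\ka$ and $q:=\nu q_1$. We have
$$\nu<q,\qquad\mu(\la-1)q<1,\qquad\mu(\nu-q)+\ka q-1=(\mu_1-1)-(\mu_1-\sigma)q_1<0.$$
Since $p(s)/s\to q$, these three strict inequalities give \eqref{eq:p1}--\eqref{eq:p3} for all large $s$.
\end{proof}

When \eqref{eq:crit} fails, we get the inequality on which the counterexample rests.

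\begin{lem}\label{lem:fail}
Let \eqref{eq:crit} fail. Then for all $n,J\ge0$ and all $1\le j\le k$,
$$k^n(j/k)^J\le\max\big\{j^{\sigma n},\ k^{\la n-J}\big\}.$$
\end{lem}

\begin{proof}
Put $\alpha:=\log j$ and $\beta:=\log k$. If the inequality is false, then
$$n(\beta-\sigma\alpha)>J(\beta-\alpha)\ge0\quad\mbox{and}\quad J\alpha>(\la-1)n\beta\ge0.$$
Hence $n,J,\alpha>0$ and $\mu:=\beta/\alpha>\sigma$. Multiplying the two strict inequalities and dividing by $nJ\alpha^2$ we get \eqref{eq:mu}. By Lemma~\ref{lem:equiv} this is a contradiction.
\end{proof}

\section{Continuation Step}\label{sec:step}

We first show how to follow a segment in $Y$ approximately without leaving $\Pi_\w$. The lemma is a variant of the continuation argument in \cite[Section~4]{IZ}.

\begin{lem}\label{lem:path}
Let $g:\Pi_\w\to Y$ be continuous, let $v\in Y$, and let $N$ be a continuous norm on $Y$. Suppose that for each $h$ with $\|h\|_\w<1$ there is $z\in\Pi_\w$ such that
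$$\limsup_{\tau\downarrow0}\ \tau^{-1}N\big(g(h+\tau z)-g(h)-\tau v\big)<1.$$
Then there is $h\in\Pi_\w$ with $N\big(g(h)-g(0)-v\big)\le1$.
\end{lem}

\begin{proof}
Consider
$$M:=\big\{(t,h)\in[0,1]\times\Pi_\w:\ \|h\|_\w\le t,\ \ N\big(g(h)-g(0)-tv\big)\le t\big\}$$
with the metric $\rho\big((t,h),(t',h')\big):=\max\{|t-t'|,\|h-h'\|_\w\}$. This set contains $(0,0)$ and is complete by Lemma~\ref{lem:pi}. The variational principle, applied to the function $-t$, gives $(t,h)\in M$ such that
$$t'-t\le\tfrac12\rho\big((t,h),(t',h')\big),\quad\forall(t',h')\in M.$$
Suppose that $t<1$, and take $z$ from the assumption. For small $\tau>0$ the point $(t+\tau,h+\tau z)$ belongs to $M$ by the triangle inequality. Its distance to $(t,h)$ is $\tau$, so $\tau\le\tau/2$, a contradiction. Hence $t=1$.
\end{proof}

Now let $X$ admit smoothing operators, and let $f$ be of type $(\nu,\ka,\la)$ on $U=\{x:\ \|x\|_d<1\}$. For integers $p\ge d$ put
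$$K_p:=p+2C_p\,c_{\la p+d}.$$
Given $x\in X$, $v\in Y$ and $\Theta\ge1$, define
\begin{equation}\label{eq:ab}
a_p:=K_p\Theta^{(\la-1)p+d}|v|_d,\qquad
b_p:=2C_p\big(|v|_{\ka p+d}+\|x\|_{\la p+d}|v|_d\big).
\end{equation}
We call $p\ge d$ \emph{admissible} if $a_p\le1$. The numbers $a_p$ are non-decreasing in $p$, and they tend to infinity if $v\ne0$.

\begin{prop}\label{prop:step}
Let $d$ be admissible, and suppose that for some $B\ge0$
\begin{equation}\label{eq:B}
c_d(B+b_d)<1\quad\mbox{and}\quad\|x\|_n\le c_n\Theta^{n-d}B,\quad\forall n\ge d.
\end{equation}
Then there is $h\in X$ such that $x+h\in U$ and, for every admissible $p$ and all integers $n,m\ge0$,
\begin{align}
\|h\|_n&\le c_n\Theta^{n-p}b_p&&\mbox{if }n\ge p,\label{eq:h}\\
|f(x+h)-f(x)-v|_m&\le4C_pc_p^2\,\Theta^{\nu m+d-p}b_p&&\mbox{if }\nu m+d\le p.\label{eq:e}
\end{align}
\end{prop}

\begin{proof}
If $v=0$, take $h=0$. Let $v\ne0$. Then there are finitely many admissible $p$, and all $b_p$ are positive.

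For $n\ge d$ let $w_n$ be the minimum of $c_n\Theta^{n-p}b_p$ over the admissible $p\le n$. For $n<d$ put $w_n:=w_d$. Thus $\Pi_\w$ is the set of all $h$ which satisfy \eqref{eq:h} for every admissible $p$.

Fix $h\in\Pi_\w$ and put $\xi:=x+h$. By \eqref{eq:B} and \eqref{eq:h} with $p=d$,
\begin{equation}\label{eq:xi}
\|\xi\|_d<1\quad\mbox{and}\quad\|\xi\|_n\le c_n\Theta^{n-d},\quad\forall n\ge d.
\end{equation}
So $g(h):=f(x+h)$ is defined on $\Pi_\w$, and it is continuous by (A).

Let $u$ be given by (B) for $\xi$ and $v$. For each admissible $p$,
$$\|u\|_p\le\frac{b_p}2+C_p\|h\|_{\la p+d}|v|_d
\le\frac{b_p}2+C_p\,c_{\la p+d}\Theta^{(\la-1)p+d}b_p|v|_d\le b_p.$$
By \eqref{eq:smooth} it follows that $z:=S_\Theta u\in\Pi_\w$.

Let $p$ be admissible and let $\nu m+d\le p$. Write
$$f(\xi+\tau z)-f(\xi)-\tau v=\big[f(\xi+\tau z)-f(\xi+\tau u)\big]+\big[f(\xi+\tau u)-f(\xi)-\tau v\big].$$
The second bracket is $o(\tau)$, because $f'(\xi;u)=v$. To the first one we apply (A), then \eqref{eq:smooth} and \eqref{eq:xi}:
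\begin{align*}
\limsup_{\tau\downarrow0}\ \tau^{-1}|f(\xi+\tau z)-f(\xi)-\tau v|_m
&\le C_m\big(\|u-z\|_{\nu m+d}+2\|\xi\|_{\nu m+d}\|u-z\|_d\big)\\
&\le3C_pc_p^2\,\Theta^{\nu m+d-p}b_p.
\end{align*}

Denote the right-hand side of \eqref{eq:e} by $\eta_{m,p}$. Let $N(\cdot)$ be the maximum of $|\cdot|_m/\eta_{m,p}$ over the finite, non-empty set of pairs $(m,p)$ just considered. We have verified the assumption of Lemma~\ref{lem:path}, with upper limit at most $3/4$. The lemma gives $h\in\Pi_\w$ which satisfies \eqref{eq:e}.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

We recall each statement of Section~\ref{sec:statements} before its proof.

\begin{thmA}
Let $X$ and $Y$ admit smoothing operators, let $f$ be of type $(\nu,\ka,\la)$ with $f(0)=0$, and let \eqref{eq:crit} hold. Then for each $y$ with $|y|_{s_0}\le\delta$ the equation $f(x)=y$ has a solution $x\in U$ which satisfies \eqref{eq:main}.
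\end{thmA}

\begin{proof}
Replacing $f(x)$ by $f(rx)$ changes only the constants $C_n$, so we assume that $r=1$. Take $\mu$, $s_0$ and $p(s)$ from Lemma~\ref{lem:param}, and put $\eps:=|y|_{s_0}$.

Below, $C$ denotes various constants. They may depend on $f$, on the spaces and on the indices of the norms involved. They never depend on $y$, on $\delta$, or on the step numbers $i,j,k,l$.

\medskip\noindent
\emph{1. The iteration.} Put $\Theta_k:=2^{\mu k}$, $x_0:=0$, $E_0:=0$ and $v_0:=S_1y$.

At step $k$ we apply Proposition~\ref{prop:step} to $(x_k,v_k,\Theta_k)$. Part 3 shows that this is always possible. Denote the numbers \eqref{eq:ab} by $a_p(k)$ and $b_p(k)$, and the resulting vector by $h_k$. Then set
\begin{gather*}
x_{k+1}:=x_k+h_k,\qquad e_k:=f(x_{k+1})-f(x_k)-v_k,\qquad E_{k+1}:=E_k+e_k,\\
v_{k+1}:=S_{2^{k+1}}(y-E_{k+1})-S_{2^k}(y-E_k).
\end{gather*}
Since $v_0+\dots+v_k=S_{2^k}(y-E_k)$, we have
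\begin{equation}\label{eq:res}
y-f(x_{k+1})=(I-S_{2^k})(y-E_k)-e_k.
\end{equation}

For integers $s\ge s_0$ we measure the data and the accumulated errors by
$$A_s(k):=|y|_s+\sum_{i<k}\big(|e_i|_s+2^{is}|e_i|_0\big).$$
These numbers are non-decreasing in $k$. For every $m\ge0$,
\begin{equation}\label{eq:v}
|v_k|_m\le C\,2^{k(m-s)}A_s(k).
\end{equation}
It is enough to check this for integer $m$, and the case $k=0$ is clear. For $k\ge1$,
$$v_k=(S_{2^k}-S_{2^{k-1}})(y-E_{k-1})-S_{2^k}e_{k-1}.$$
We have $|y-E_{k-1}|_s\le A_s(k)$. So the first term is bounded as required by the first inequality in \eqref{eq:smooth} if $m\ge s$, and by the second one if $m\le s$. The norm of the last term is at most $c_m2^{km}|e_{k-1}|_0\le c_m2^{km}2^{-(k-1)s}A_s(k)$.

\medskip\noindent
\emph{2. The basic estimate.} Suppose that the steps $0,\dots,l-1$ have been made. Let $s\ge s_0$, $p=p(s)$ and $0\le j\le l$, and suppose that
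\begin{equation}\label{eq:small}
\sum_{j\le k<l}a_p(k)\le1.
\end{equation}
We claim that for each integer $n\ge d$ with $\ka n+d<s$,
\begin{equation}\label{eq:basic}
A_s(l)+\sum_{j\le k<l}b_n(k)\le C\big(A_s(j)+\|x_j\|_{\la p+d}\big).
\end{equation}

Put $D:=\|x_j\|_{\la p+d}$. For the moment let $n$ be any integer in $[d,p]$, and put
$$B_n(k):=D+\sum_{j\le i<k}b_n(i).$$
By \eqref{eq:small}, $n$ is admissible at the steps $j,\dots,l-1$. So \eqref{eq:h} gives
$$\|x_k\|_{\la n+d}\le c_{\la n+d}\,\Theta_k^{(\la-1)n+d}B_n(k),\qquad j\le k\le l.$$
Inserting this in \eqref{eq:ab}, we get
\begin{equation}\label{eq:rec}
b_n(k)\le2C_n|v_k|_{\ka n+d}+a_n(k)B_n(k),\qquad j\le k\le l.
\end{equation}
Thus $B_n(k+1)\le(1+a_n(k))B_n(k)+2C_n|v_k|_{\ka n+d}$. By \eqref{eq:small} the product of the factors $1+a_n(k)$, $j\le k<l$, is less than $3$. Using \eqref{eq:v}, we obtain
\begin{equation}\label{eq:gron}
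B_n(k+1)\le3D+CA_s(k)\sum_{i=j}^k2^{i(\ka n+d-s)},\qquad j\le k<l.
\end{equation}

First take $n=p$. Since $\ka p+d-s\ge1$, it follows that
$$b_p(k)\le C\,2^{k(\ka p+d-s)}\big(D+A_s(k)\big).$$
By \eqref{eq:p1} we may use \eqref{eq:e} with $m=s$ and with $m=0$. Also $2^{ks}\le\Theta_k^{\nu s}$. Hence, by \eqref{eq:p3},
$$A_s(k+1)-A_s(k)\le C\,\Theta_k^{\nu s+d-p}b_p(k)\le C\,2^{-k}\big(D+A_s(k)\big).$$
The product $\prod_{k\ge0}(1+C2^{-k})$ converges, so $D+A_s(l)\le C(D+A_s(j))$.

Now let $n\ge d$ and $\ka n+d<s$. Then $n\le p$, and the sum in \eqref{eq:gron} is bounded by a constant. This proves \eqref{eq:basic}.

\medskip\noindent
\emph{3. All steps can be made.} Let $p_0:=p(s_0)$. We show by induction that, for $\delta$ small enough, every step $k$ can be made and $a_{p_0}(k)\le2^{-k-1}$.

Suppose that this holds for $k<l$, and put $B:=\sum_{k<l}b_d(k)$. Since $\ka d+d<s_0$, we may use \eqref{eq:basic} with $s=s_0$, $j=0$ and $n=d$. It gives
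$$A_{s_0}(l)+B\le C\eps.$$
By \eqref{eq:v} and \eqref{eq:p2},
$$a_{p_0}(l)\le C\,\Theta_l^{(\la-1)p_0+d}\,2^{l(d-s_0)}A_{s_0}(l)\le C\,2^{-l}\eps.$$
For small $\delta$ this is at most $2^{-l-1}$. In particular, $d$ is admissible at step $l$.

Then \eqref{eq:rec} and \eqref{eq:v} give $b_d(l)\le C\eps$. So $c_d(B+b_d(l))\le1/2$ for small $\delta$. Finally, \eqref{eq:h} with $p=d$ gives $\|x_l\|_n\le c_n\Theta_l^{n-d}B$ for $n\ge d$. Thus \eqref{eq:B} holds and step $l$ can be made.

Neither restriction on $\delta$ depends on $l$ or $y$, so the induction is complete. We have also shown that
\begin{equation}\label{eq:low}
\sup_kA_{s_0}(k)\le C\eps,\qquad\sup_k\|x_k\|_d\le\frac12,\qquad\|x_k\|_n\le C\Theta_k^n\eps,\quad\forall n\ge0.
\end{equation}

\medskip\noindent
\emph{4. Higher norms.} Let $s\ge s_0$ and $p=p(s)$. We begin with a rough bound for the early steps.

From (A) with $x'=0$ we have $|f(x_k)|_s\le2C_s\|x_k\|_{\nu s+d}$. From \eqref{eq:v} and \eqref{eq:low} we have $|v_k|_s\le C2^{ks}\eps$. Therefore the definition of $e_k$ gives $|e_k|_s\le C\Theta_{k+1}^{\nu s+d}\eps$. Summing, we find $M=M(s)$ such that
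\begin{equation}\label{eq:rough}
A_s(j)+\|x_j\|_{\la p+d}\le|y|_s+C\,2^{jM}\eps,\quad\forall j\ge0.
\end{equation}

Put $R_s:=\sup_kA_s(k)$. We prove by induction on $s\ge s_0$ that, for each integer $n\ge d$ with $\ka n+d<s$, the sequence $(x_k)$ is Cauchy in $\|\cdot\|_n$ and
\begin{equation}\label{eq:ind}
R_s+\lim_{k\to\infty}\|x_k\|_n\le C\,|y|_s(1+|y|_s)^{M_s}.
\end{equation}

For $s=s_0$ this follows, with $M_{s_0}=0$, from \eqref{eq:basic} with $j=0$ and from $\|h_k\|_n\le c_nb_n(k)$.

Let $s>s_0$. Using \eqref{eq:v} with $s-1$ in place of $s$, and then \eqref{eq:p2}, we get
$$a_p(k)\le C\,\Theta_k^{(\la-1)p+d}\,2^{k(d-s+1)}R_{s-1}\le C\,2^{-k}R_{s-1}.$$
So there is $j\ge0$ such that
$$2^j\le C(1+R_{s-1})\quad\mbox{and}\quad\sum_{k\ge j}a_p(k)\le1.$$
For $k\ge j$ the index $n$ is admissible, so $\|h_k\|_n\le c_nb_n(k)$. Now \eqref{eq:basic} and \eqref{eq:rough} give
$$R_s+\|x_j\|_n+\sum_{k\ge j}\|h_k\|_n\le C\big(|y|_s+\eps(1+R_{s-1})^M\big).$$
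In particular, $(x_k)$ is Cauchy in $\|\cdot\|_n$. Since $\eps\le|y|_s$, the inductive bound for $R_{s-1}$ yields \eqref{eq:ind} with $M_s:=M(M_{s-1}+1)$.

\medskip\noindent
\emph{5. Passing to the limit.} By Part 4 the sequence $(x_k)$ converges in $X$ to some $x$, and $x\in U$ by \eqref{eq:low}. The estimate \eqref{eq:main} follows from \eqref{eq:ind} for $n\ge d$, and from $\|x\|_n\le\|x\|_d$ for $n<d$.

By (A), $f(x_k)\to f(x)$. On the other hand, \eqref{eq:res} and \eqref{eq:smooth} give
$$|y-f(x_{k+1})|_0\le C\,2^{-ks_0}R_{s_0}\to0.$$
Hence $f(x)=y$.
\end{proof}

\begin{thmB}
For each $\nu\ge1$ there is a $C^1$ function $f:\Sigma_1\to\Sigma_\nu$ with $f(0)=0$ which has the properties {\rm(i)}, {\rm(ii)} and {\rm(iii)}.
\end{thmB}

\begin{proof}
Fix $\chi\in C^\infty(\R)$ such that $\chi=0$ on $(-\infty,1/2]$, $\chi(1)=1$ and $|\chi'|\le4$.

Let $J=J(k)$ be the largest odd divisor of $k$. It is constant along each chain $m,2m,4m,\dots$ with $m$ odd. Define
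$$f(x)_k:=x_k\quad\mbox{for odd }k,\qquad
f(x)_{2k}:=x_{2k}-(2k)^{-J-3}\chi\big(k^{J+3}x_k\big).$$
The derivative of the subtracted term with respect to $x_k$ is
$$g_k(x):=2^{-J-3}\chi'\big(k^{J+3}x_k\big),\qquad|g_k(x)|\le2^{-J-1}.$$
Since $f(0)=0$, this shows that $f$ maps $X$ into $Y$ and that (i) holds.

In $\Sigma_\nu$, a sequence which is bounded in every norm and converges coordinatewise is convergent. The difference quotients of $f$ are bounded in every norm by (i). Therefore $f$ is G\^ateaux differentiable, with
$$(f'(x)h)_k=h_k\quad\mbox{for odd }k,\qquad(f'(x)h)_{2k}=h_{2k}-g_k(x)h_k.$$
For the same reason $(x,h)\mapsto f'(x)h$ is continuous.

We turn to (ii). The system $f'(x)u=v$ is triangular. Its only solution among all real sequences is
\begin{equation}\label{eq:inv}
u_k=\sum_{i\ge0:\ 2^i\mid k}G_{k,i}\,v_{k/2^i},\qquad G_{k,i}:=\prod_{l=1}^ig_{k/2^l}(x),\quad G_{k,0}:=1.
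\end{equation}
Let $\ka,\la\ge1$ be such that \eqref{eq:crit} fails, and recall that $\sigma=\nu\ka$. For $i=0$ we have $k^n|v_k|\le|v|_{\ka n+1}$.

Let $i\ge1$ and $G_{k,i}\ne0$, and put $j:=k/2^i$. Then
$$|G_{k,i}|\le2^{-i(J+1)}=2^{-i}(j/k)^J.$$
Moreover, $g_{k/2}(x)\ne0$, which forces $x_{k/2}\ge\frac12(k/2)^{-J-3}\ge k^{-J-3}$. So
$$k^{\la n-J}\le k^{\la n+3}x_{k/2}\le2^{\la n+3}\|x\|_{\la n+4}.$$
Now Lemma~\ref{lem:fail} gives
\begin{align*}
k^n|G_{k,i}\,v_j|&\le2^{-i}\big(j^{\sigma n}+k^{\la n-J}\big)|v_j|\\
&\le2^{-i}\big(|v|_{\ka n+1}+2^{\la n+3}\|x\|_{\la n+4}|v|_0\big).
\end{align*}
Summing over $i$, we get the estimate in (ii).

Such pairs $(\ka,\la)$ exist, for instance $(1,2)$. Hence $u\in X$ and $f'(x)$ is bijective. The map $(x,v)\mapsto L(x)v$ is bounded on bounded sets, and its coordinates are continuous by \eqref{eq:inv}. So it is continuous.

It remains to prove (iii). For odd $m$ let $y^{(m)}$ have $m$-th coordinate $m^{-m-3}$ and all other coordinates zero. Then
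$$|y^{(m)}|_n=m^{\nu n-m-3}\to0\quad\mbox{as }m\to\infty,$$
so $y^{(m)}\to0$ in $Y$.

Suppose that $f(x)=y^{(m)}$. Then $x_m=m^{-m-3}$. If $x_k=k^{-m-3}$ for some $k=2^im$, then the equation $f(x)_{2k}=0$ gives
$$x_{2k}=(2k)^{-m-3}\chi(1)=(2k)^{-m-3}.$$
Thus $x_k=k^{-m-3}$ for all $k=2^im$, and $x$ is not rapidly decreasing. Therefore no $y^{(m)}$ belongs to $f(X)$.
\end{proof}

\begin{corC}
Every function of type $(\nu,\ka,\la)$ between spaces with smoothing operators is open if and only if \eqref{eq:crit} holds. For type $(1,\la,\la)$ this means $\la<4/3$.
\end{corC}

\begin{proof}
Let \eqref{eq:crit} hold, let $f$ be of type $(\nu,\ka,\la)$, and let $\bar x\in U$. The function $x\mapsto f(\bar x+x)-f(\bar x)$ is of the same type on $\{x:\ \|x\|_d<r-\|\bar x\|_d\}$. Indeed, the new terms in (A) and (B) are multiples of $\|x-x'\|_d$ and $|v|_d$, and they are absorbed by enlarging $C_n$.

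Given $n$, fix $s\ge s_0$ with $s>\ka n+d$. By Theorem~\ref{thm:main}, the image of any $\|\cdot\|_n$-neighbourhood of $\bar x$ in $U$ contains an $|\cdot|_s$-neighbourhood of $f(\bar x)$. So $f$ is open.

If \eqref{eq:crit} fails, the function from Theorem~\ref{thm:counter} is of type $(\nu,\ka,\la)$ on $\{x:\ \|x\|_4<1\}$ and is not open.

For $\nu=1$ and $\ka=\la$, condition \eqref{eq:crit} reads $2\sqrt{\la-1}<\sqrt\la$, that is, $\la<4/3$.
\end{proof}

We finish by explaining the nonlinear factor in \eqref{eq:main}. We use a quadratic recursion which, for $\la=2$, exhibits the barrier found in \cite{LZ}.

\begin{exa}\label{exa}
Let $1<\la<4/3$ and $\theta_j:=2^{\la^j}$. Let $X$ and $Y$ consist of the sequences $(x_j)_{j\ge1}$ and $(y_j)_{j\ge0}$ for which all the norms $\sup_j\theta_j^n|x_j|$, respectively $\sup_j\theta_j^n|y_j|$, are finite. Truncations are smoothing operators on both spaces. Put
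$$f(x)_j:=x_{j+1}-x_j^2,\qquad x_0:=0,\qquad\|x\|_1<1/4.$$
Property (A) with $\nu=1$ is clear. The linearized equation is $u_{j+1}=v_j+2x_ju_j$. It gives $\|u\|_0\le2|v|_0$, and then
$$\|u\|_n\le|v|_{\la n+1}+4\|x\|_{\la n+1}|v|_0.$$
So $f$ is of type $(1,\la,\la)$.

Fix any $s>s_0$, and let $y$ have the single non-zero coordinate $y_i=\theta_i^{-s}$. Then $|y|_{s_0}\to0$ as $i\to\infty$. The only solution of $f(x)=y$ has $x_{i+1+l}=\theta_i^{-s2^l}$ for $l\ge0$. Hence
$$\|x\|_n\ge\theta_i^{\,n\la^{l+1}-s2^l},\qquad\mbox{while}\quad|y|_{cn+c}\le\theta_i^{\,cn+c}.$$
Given $c>0$, choose $l$ with $\la^{l+1}>c$, then take $n$ large, and let $i\to\infty$. We see that there is no $c$ for which the linear estimates $\|x\|_n\le\Gamma_n|y|_{cn+c}$ hold for all $n$.
\end{exa}

\section{Conclusions}

For functions with one derivative, inequality \eqref{eq:crit} describes all the linear rates of loss under which surjectivity holds.

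Within this class the boundary does not depend on finer regularity. It is the same for Lipschitz functions with the directional derivatives required in (B) and for $C^1$ functions with continuously invertible derivative.

A second derivative does move the boundary. It is not needed for a fixed loss, but for type $(1,\la,\la)$ it raises the critical exponent from $4/3$ to $2$.

We have not determined the critical curve for twice differentiable functions with $\nu\ka\ne\la$, nor for functions with H\"older continuous derivative.

\end{document}
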